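\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

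\title[Prime torsion in Tate--Shafarevich groups of Jacobians]
{A short construction of prime torsion in Tate--Shafarevich groups of
simple Jacobians over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shnidman and Weiss proved that every prime $p$ is the order of an element of
the Tate--Shafarevich group of some geometrically simple abelian variety over
$\Q$. We give a short proof of their theorem, based on class field theory over
$\Q$ and on Jacobi sums. Specifically, adapting a construction of Creutz, we
find a polynomial $f$ such that the curves $dy^p=f(x)$ have geometrically
simple Jacobians and have points everywhere locally, while for a positive
proportion of $d$ they have no rational divisor class of degree one.
\end{abstract}

\maketitle

\section{Introduction}

The Tate--Shafarevich group
\[
\Sha(A)=\ker\Bigl(H^1(\Q,A)\to\prod_{\ell\le\infty}H^1(\Q_\ell,A)\Bigr)
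\]
of an abelian variety $A/\Q$ measures the failure of the Hasse principle for
torsors under $A$. Every prime is expected to occur as the order of an element
of $\Sha(E)$ for some elliptic curve $E/\Q$, but this has not been proved. In
higher dimension, examples can be imported from number fields by Weil
restriction, at the cost of geometric simplicity. Shnidman and Weiss
\cite[Thm.~1]{SW} showed that this cost can be avoided. Our aim is to give a
simpler proof of their result.

\begin{introtheorem}[Shnidman--Weiss]\label{thm:main}
Let $p$ be any prime. Then $\Sha(A)[p]\neq0$ for some geometrically simple
abelian variety $A$ over $\Q$.
\end{introtheorem}

As in \cite{SW}, we obtain infinitely many $\Qbar$-isogeny classes of examples,
and many twists within each class. Ours are Jacobians of cyclic covers of the
projective line.

\begin{introtheorem}\label{thm:twists}
Let $p$ and $r$ be primes with $r\equiv-1\pmod p$ and $r>p^2$. There is a monic
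separable polynomial $f\in\Z[x]$ of degree $r+1$ with the following properties.
For every $d\in\Q^\times$, the Jacobian $J_d$ of the curve $C_d\colon dy^p=f(x)$
is geometrically simple of dimension $(p-1)(r-1)/2$, and, as $X\to\infty$,
\[
\#\{\text{squarefree } d : 0<d\le X \text{ and } \Sha(J_d)[p]\ne0\}\gg X.
\]
\end{introtheorem}

By Dirichlet's theorem, each $p$, including $p=2$, admits infinitely many such
$r$. Theorem~\ref{thm:twists} therefore implies Theorem~\ref{thm:main}.
Different values of $r$ give different dimensions, and hence different
$\Qbar$-isogeny classes.

The proof has two independent halves. In Section~\ref{sec:index}, we take a
$(\Z/p\Z)^2$-extension $K/\Q$ with cyclic decomposition groups, and ask that the
irreducible factors of $f$ define its subfields of degree $p$. Then $f$ has a
root in every completion of $\Q$, so $C_d$ has points everywhere locally. A
closed point of degree prime to $p$ would express $d$ as a product of norms from
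these subfields, and Artin reciprocity forbids this for suitable $d$. For such
$d$, the torsor $\Pic^1_{C_d}$ has order $p$ in $\Sha(J_d)$
(Theorem~\ref{thm:sha}). In Section~\ref{sec:simple}, we show that the single
congruence $f\equiv x^{r+1}-x\pmod q$, at a prime $q\equiv1\pmod{pr}$, makes
every $J_d$ geometrically simple (Theorem~\ref{thm:simple}). The first condition
concerns only the algebra $\Q[x]/(f)$, and the second only the reduction of $f$.
In Section~\ref{sec:proof}, we satisfy both by the Chinese remainder theorem.
Section~\ref{sec:example} contains an example.

We know of two earlier proofs of Theorem~\ref{thm:main}. The original one
\cite{SW} works with quadratic twists of quotients of $J_0(N)$. It makes a
Selmer group large, using the Greenberg--Wiles formula and Mazur's theory of the
Eisenstein ideal, and makes the rank zero, using non-vanishing theorems for
$L$-values and the work of Kato or of Gross--Zagier and Kolyvagin--Logachev. The
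second, by Flynn and Shnidman \cite{FS}, avoids $L$-functions. For $p>5$, it
carries out a $\mu_p$-descent on Jacobians of curves $y^p=x(x-e_1)(x-e_2)$,
analyzes the local images of the descent map, and obtains geometric simplicity
from a theorem of Masser. The proof below involves no isogenies, Selmer groups
or specialization theorems, and needs no information about the Jacobian at its
bad primes. Both papers also prove results that we do not recover: \cite{SW}
treats quadratic twists of prescribed modular abelian varieties and elliptic
curves, and \cite{FS} makes $\Sha(A)[p]$ arbitrarily large in the smaller
dimension $p-1$.

The work closest to ours in method is that of Creutz \cite[\S4]{Creutz} on
divisibility in Weil--Ch\^atelet groups. The idea of choosing $f$ with a root in
every completion, and then twisting by a constant that is not a norm, is his. He
works over $\Q(\zeta_p)$ with a polynomial in $x^p$, so his Jacobians are not
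simple, and he passes to $\Q$ by Weil restriction. What we add is a version of
the construction over $\Q$ itself, with a direct proof, and the observation that
it leaves enough freedom in $f$ to force simplicity by a congruence. The
homomorphism in Lemma~\ref{lem:norm} is modelled on the biquadratic case in
\cite[Exercise~5]{CF}; see \cite{BLP} for the general theory of multinorm
equations. The norm identity in Lemma~\ref{lem:degree} is the one underlying the
$x-T$ map of \cite{PS}. Section~\ref{sec:simple} uses classical arguments about
the Catalan curve $u^r+v^p=1$, whose Jacobian is known to be simple in
characteristic zero \cite{Hazama,Goodson} and was studied over finite fields,
for $p=2$, by Honda \cite{Honda}. We prove what we need from these sources.

\section{Cyclic covers of $\PP^1$ with index $p$}\label{sec:index}

Fix a prime $p$ for the rest of the paper.

\subsection{A bicyclic field and its norms}

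Choose distinct primes $\ell_1,\ell_2\equiv1\pmod{2p}$, each of which is a
$p$-th power modulo the other. For instance, take any prime
$\ell_1\equiv1\pmod{2p}$, and let $\ell_2$ be a prime that splits completely in
$\Q(\zeta_{2p\ell_1},\sqrt[p]{\ell_1})$. Let $K_i$ be the subfield of
$\Q(\zeta_{\ell_i})$ of degree $p$, and put $K=K_1K_2$. This is a totally real
field with Galois group $(\Z/p\Z)^2$, so it has $p+1$ subfields of degree $p$.

Write $D_\ell\subset\Gal(K/\Q)$ for the decomposition group at $\ell$. The prime
$\ell_1$ ramifies in $K_1$ and splits in $K_2$, so $D_{\ell_1}=\Gal(K/K_2)$.
Likewise, $D_{\ell_2}=\Gal(K/K_1)$. All other places are unramified, and so have
cyclic decomposition groups. Thus
\begin{equation}\label{eq:cyclic}
\#D_\ell\in\{1,p\}\qquad\text{for all }\ell\le\infty.
\end{equation}

\begin{definition}
Let $\cN\subset\Q^\times$ be the subgroup generated by the groups
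$N_{L/\Q}(L^\times)$, where $L$ runs over the subfields of $K$ of degree $p$.
Note that $\Q^{\times p}\subset\cN$.
\end{definition}

\begin{lemma}\label{lem:norm}
Let $c$ be a prime that is a $p$-th power neither modulo $\ell_1$ nor modulo
$\ell_2$. Then $c\notin\cN$.
\end{lemma}

\begin{proof}
For each finite prime $\ell$, let $\rho_\ell\colon\Q_\ell^\times\to D_\ell$ be
the local Artin map. By class field theory \cite[Chs.~VI--VII]{CF}, the
following hold for $a\in\Q^\times$:
\begin{enumerate}
\item $\rho_\ell(a)=\Frob_\ell^{\ord_\ell(a)}$ if $\ell\ne\ell_1,\ell_2$;
\item $\rho_\ell(a)\in\Gal(K/L)$ if $a$ is a norm from the subfield $L$;
\item $\prod_\ell\rho_\ell(a)=1$, with no factor at infinity because $K$ is
totally real.
\end{enumerate}
Since $c$ is inert in both $K_1$ and $K_2$, the group $D_c$ has order $p$ and
differs from $D_{\ell_1}$ and $D_{\ell_2}$. Define a homomorphism
\[
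\varphi\colon\Q^\times\to D_c,\qquad
\varphi(a)=\prod_{\ell\,:\,D_\ell=D_c}\rho_\ell(a).
\]
By (1), we have $\varphi(c)=\Frob_c\ne1$. It remains to show that $\varphi(a)=1$
when $a$ is a norm from a subfield $L$ of degree $p$.

By (2), $\rho_\ell(a)$ lies in $D_\ell\cap\Gal(K/L)$. By \eqref{eq:cyclic}, it
is therefore trivial unless $D_\ell=\Gal(K/L)$. If $\Gal(K/L)\ne D_c$, then
every factor of $\varphi(a)$ is trivial. If $\Gal(K/L)=D_c$, then every
$\rho_\ell(a)$ omitted from $\varphi(a)$ is trivial, and $\varphi(a)=1$ by (3).
\end{proof}

\subsection{Elements of order $p$}

Let $f\in\Q[x]$ be monic and separable of degree $mp$, and let $d\in\Q^\times$.
The smooth projective curve $C_d$ is the union of the two affine charts
\begin{equation}\label{eq:charts}
dy^p=f(x)\qquad\text{and}\qquad dv^p=u^{mp}f(1/u),
\end{equation}
glued by $u=1/x$ and $v=y/x^m$. It is geometrically integral, and the map
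$x\colon C_d\to\PP^1$ has degree $p$ and is branched exactly at the roots of
$f$. By the Riemann--Hurwitz formula, its Jacobian $J_d$ has dimension
$(p-1)(mp-2)/2$.

\begin{definition}
We say that $f$ is \emph{adapted to $K$} if $f=f_1\cdots f_m$, where $f_j$ is
the minimal polynomial of a generator $\theta_j$ of a subfield $L_j\subset K$ of
degree $p$, and each of the $p+1$ such subfields occurs at least once among the
$L_j$.
\end{definition}

\begin{theorem}\label{thm:sha}
If $f$ is adapted to $K$ and $d\notin\cN$, then the class of $\Pic^1_{C_d}$ is
an element of order $p$ in $\Sha(J_d)$.
\end{theorem}

We first prove a local and a global lemma, under the hypotheses of the theorem.

\begin{lemma}\label{lem:local}
We have $C_d(\Q_\ell)\neq\emptyset$ for all $\ell\le\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:cyclic}, $D_\ell\subset\Gal(K/L_j)$ for some $j$. Then $L_j$ embeds
in $\Q_\ell$, and $(\theta_j,0)\in C_d(\Q_\ell)$.
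\end{proof}

\begin{lemma}\label{lem:degree}
Every closed point of $C_d$ has degree divisible by $p$.
\end{lemma}

\begin{proof}
Consider a closed point with residue field $F$, and let $e=[F:\Q]$. As $d$ has
order $p$ in $\Q^\times/\cN$, it suffices to show that $d^e\in\cN$.

If the point has $u=0$, then $dv^p=1$, so $d^e=N_{F/\Q}(v)^{-p}\in\cN$.
Otherwise, it has coordinates $x_0,y_0\in F$ in the first chart. If $y_0=0$,
then $F=\Q(x_0)$ is isomorphic to some $L_j$, and $e=p$. If $y_0\neq0$, then
\[
d^e=N_{F/\Q}(y_0)^{-p}\prod_{j=1}^m N_{F/\Q}(f_j(x_0)).
\]
The element $z_j=x_0\otimes1-1\otimes\theta_j$ of $F\otimes_\Q L_j$ has norm
$f_j(x_0)\ne0$ in $F$. Computing its norm to $\Q$ through $L_j$ instead gives
\[
N_{F/\Q}(f_j(x_0))=N_{L_j/\Q}\bigl(N_{F\otimes L_j/L_j}(z_j)\bigr)\in\cN.
\]
Hence $d^e\in\cN$ in this case too.
\end{proof}

To pass from divisors to divisor classes, we use a standard fact
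\cite[\S8.1, Prop.~4]{BLR}. For a smooth projective geometrically integral curve
$C$ over a field $k$ of characteristic zero, there is an exact sequence
\begin{equation}\label{eq:brauer}
0\to\Pic(C)\to\Pic(C_{\bar k})^{\Gal(\bar k/k)}\to\Br(k),
\end{equation}
functorial in $k$, whose last map is zero if $C(k)\ne\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:sha}]
Let $\delta\colon\Z\to H^1(\Q,J_d)$ be the connecting homomorphism of
\[
0\to J_d(\Qbar)\to\Pic(C_{d,\Qbar})\xrightarrow{\deg}\Z\to0.
\]
The class of $\Pic^1_{C_d}$ is $\delta(1)$, and $\delta(e)=0$ if and only if
there is a Galois-invariant divisor class of degree $e$. The same holds over
each $\Q_\ell$, so $\delta(1)\in\Sha(J_d)$ by Lemma~\ref{lem:local}. The divisor
of zeros of $x$ has degree $p$, so $p\,\delta(1)=0$.

Suppose that $\delta(1)=0$, and choose an invariant class of degree one. By
Lemma~\ref{lem:local}, its image in $\Br(\Q)$ vanishes in every $\Br(\Q_\ell)$.
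The map $\Br(\Q)\to\prod_{\ell\le\infty}\Br(\Q_\ell)$ is injective, by the
Albert--Brauer--Hasse--Noether theorem. So \eqref{eq:brauer} shows that the
class contains a divisor defined over $\Q$. This divisor has degree one,
contradicting Lemma~\ref{lem:degree}.
\end{proof}

\section{Cyclic covers of $\PP^1$ with simple Jacobian}\label{sec:simple}

In this section, $r=mp-1$ is a prime with $m\ge2$, and $q$ is a prime with
$q\equiv1\pmod{pr}$. The polynomial $x^{r+1}-x$ then has $mp$ distinct roots in
$\F_q$.

\begin{theorem}\label{thm:simple}
If $f\in\Z[x]$ is monic and $f\equiv x^{r+1}-x\pmod q$, then $J_d$ is
geometrically simple for every $d\in\Q^\times$.
\end{theorem}

Modulo $q$, the second chart of $C_1$ is $u^r+v^p=1$. We recall the zeta
function of this curve. Fix a prime $\fq$ of $\Q(\zeta_{pr})$ above $q$; its
residue field is $\F_q$. Let $\chi$ and $\psi$ be the characters of
$\F_q^\times$, of orders $p$ and $r$, defined by
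\[
\chi(z)\equiv z^{(q-1)/p},\qquad\psi(z)\equiv z^{(q-1)/r}\pmod{\fq},
\]
and extend them by zero to $\F_q$. By Davenport--Hasse \cite{DH} (see also
\cite{Weil}), the Frobenius eigenvalues of the smooth projective model of
$u^r+v^p=1$ over $\F_q$, listed with multiplicity, are the negated Jacobi sums
\[
\pi_{a,b}=-\sum_{z\in\F_q}\chi^a(z)\psi^b(1-z),\qquad 0<a<p,\quad 0<b<r.
\]
We regard $(a,b)$ as an element of
$\F_p^\times\times\F_r^\times=\Gal(\Q(\zeta_{pr})/\Q)$. This automorphism sends
$\pi_{s,t}$ to $\pi_{as,bt}$.

\begin{lemma}\label{lem:jacobi}
For $0<a<p$ and $0<b<r$, we have $\pi_{a,b}\in\fq$ if and only if $b<m(p-a)$.
\end{lemma}

\begin{proof}
Put $\alpha=a(q-1)/p$ and $\beta=b(q-1)/r$. For $0<i<2(q-1)$, the sum
$\sum_{z\in\F_q}z^i$ is $-1$ if $i=q-1$, and is $0$ otherwise. Therefore
\[
\pi_{a,b}\equiv-\sum_{z\in\F_q}z^\alpha(1-z)^\beta
\equiv\pm\binom{\beta}{q-1-\alpha}\pmod{\fq}.
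\]
Since $\beta<q$, this vanishes if and only if $\beta<q-1-\alpha$, that is,
\[
b<\frac{r(p-a)}{p}=m(p-a)-\frac{p-a}{p}.
\]
As $b$ is an integer and $0<(p-a)/p<1$, this is the stated condition.
\end{proof}

\begin{lemma}\label{lem:irreducible}
For every $k\ge1$, the polynomial $P_k(T)=\prod_{a,b}(T-\pi_{a,b}^k)$ is
irreducible over $\Q$.
\end{lemma}

\begin{proof}
It suffices to show that $\pi_{1,1}^k$ has trivial stabilizer in the Galois
group. If $(s,t)$ fixes it, then $\pi_{as,bt}^k=\pi_{a,b}^k$ for all $(a,b)$.
Hence multiplication by $(s,t)$ permutes the set
\[
\Phi=\{(a,b):\pi_{a,b}\in\fq\}.
\]
By Lemma~\ref{lem:jacobi}, exactly $m(p-a)-1$ elements of $\Phi$ have first
coordinate $a$. This number determines $a$, so $s=1$. Looking at the elements
with $a=p-1$, we see that multiplication by $t$ permutes $1,\dots,m-1$ modulo
$r$. It therefore fixes their sum $m(m-1)/2$, which is non-zero modulo $r$
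because $1<m<r$. Thus $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The curves $C_d$ are all isomorphic over $\Qbar$, so we may take $d=1$. Since
$q\ne p$ and $f$ is separable modulo $q$, the equations \eqref{eq:charts} define
a smooth proper curve over $\Z_q$. Hence $J_1$ has good reduction at $q$, with
Frobenius eigenvalues $\pi_{a,b}$.

Let $B$ be a non-zero abelian subvariety of $J_{1,\Qbar}$. It is defined over a
number field $F$. Choose a prime $w$ of $F$ above $q$, with residue field
$\F_{q^k}$. The $p$-adic Tate module $V_pB\subset V_pJ_1$ is unramified at $w$,
so $B$ has good reduction at $w$ \cite[Thm.~1]{ST}. The characteristic
polynomial of $\Frob_w$ on $V_pB$ therefore has integer coefficients. It divides
the characteristic polynomial on $V_pJ_1$, which is $P_k$. By
Lemma~\ref{lem:irreducible} the two are equal, so $\dim B=\dim J_1$.
\end{proof}

\section{Cyclic covers of $\PP^1$ with both properties}\label{sec:proof}

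\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Write $r=mp-1$. Since $r>p^2$, we have $m\ge p+1$. We may therefore list
subfields $L_1,\dots,L_m$ of $K$ of degree $p$ so that each of the $p+1$ such
subfields appears. Choose a prime $q\equiv1\pmod{pr}$ that splits completely in
$K$; any prime $q\equiv1\pmod{pr\ell_1\ell_2}$ will do. Partition the roots of
$x^{r+1}-x$ in $\F_q$ into sets $R_1,\dots,R_m$ of size $p$.

By the Chinese remainder theorem, $\cO_{L_j}/q\cO_{L_j}\simeq\F_q^p$ as rings.
Choose $\theta_j\in\cO_{L_j}$ whose $p$ coordinates in $\F_q^p$ are the elements
of $R_j$. These are distinct, so $\theta_j\notin\Z$, and hence $\theta_j$
generates $L_j$. Its minimal polynomial $f_j\in\Z[x]$ is then the characteristic
polynomial of multiplication by $\theta_j$ on $\cO_{L_j}$, and so reduces to
$\prod_{z\in R_j}(x-z)$ modulo $q$. Thus
\[
f:=f_1\cdots f_m\equiv x^{r+1}-x\pmod q.
\]
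In particular, $f$ is separable, and by construction it is adapted to $K$. Every
$J_d$ has dimension $(p-1)(r-1)/2$, and is geometrically simple by
Theorem~\ref{thm:simple}. By Theorem~\ref{thm:sha}, we have $\Sha(J_d)[p]\ne0$
whenever $d\notin\cN$.

Dirichlet's theorem provides a prime $c$ as in Lemma~\ref{lem:norm}, and then
$c\notin\cN$. There are $\gg X$ positive squarefree integers $n\le X/c$ that are
prime to $c$. The corresponding pairs $\{n,cn\}$ are disjoint and consist of
squarefree integers at most $X$. Since $\cN$ is a group not containing $c$, each
pair has a member outside $\cN$. This gives the required bound.
\end{proof}

\section{An example: a curve of genus $2$}\label{sec:example}

We finish with the smallest case, $p=2$ and $r=5$, which can be checked by hand.

\begin{theorem}
The Jacobian $J$ of the curve
\[
5y^2=(x^2-37x+339)(x^2-81x+1296)(x^2+17x-60095)
\]
is geometrically simple, and $\Sha(J)[2]\ne0$.
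\end{theorem}

\begin{proof}
As $17\equiv2^2\pmod{13}$ and $13\equiv8^2\pmod{17}$, we may take
$K=\Q(\sqrt{13},\sqrt{17})$. The three quadratic factors have discriminants
$13$, $9^2\cdot17$ and $33^2\cdot13\cdot17$, so their product $f$ is adapted to
$K$. The prime $5$ is a square neither modulo $13$ nor modulo $17$. Hence
$\Sha(J)[2]\neq0$, by Lemma~\ref{lem:norm} and Theorem~\ref{thm:sha}.

Modulo $q=101$, the factors have roots $\{1,36\}$, $\{87,95\}$ and $\{0,84\}$.
The non-zero roots are the powers of $36$, which has order $5$. So
$f\equiv x^6-x\pmod{101}$, and Theorem~\ref{thm:simple} applies.
\end{proof}

\end{document}
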